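\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rmb}{\mathrm{b}}
\newcommand{\rmv}{\mathrm{v}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zml}{\hat z_{\mathrm{ML}}}

\begin{document}

\title{A Short Proof of the Minimum Rate Theorem\\ for Approximate Sufficient Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Storing an exact sufficient statistic of $n$ samples from a $d$-parameter family can require a code length of $d\log n$ or more. Hayashi and Tan showed that the optimal length is $\frac d2\log n+o(\log n)$ if the distribution of the samples need only be reproduced approximately. Their theorem covers blind and visible codes, the variational distance and the relative entropy, and includes strong converses. We give a short and elementary proof of all its parts. The converses follow together from one application of the Cauchy--Schwarz inequality to the Bhattacharyya coefficient. The blind codes with vanishing error come from two approximate forms of the factorization criterion for sufficiency. No Gaussian limit is computed. The assumption of local asymptotic sufficiency is not needed, and local asymptotic normality serves only to supply a $\sqrt n$-consistent estimator.
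\end{abstract}

\section{Introduction}

Let $X^n=(X_1,\ldots,X_n)$ be drawn independently from a distribution $P_z$ with an unknown parameter $z\in\calZ\subset\bbR^d$. A statistic $T(X^n)$ is \emph{sufficient} if a decoder that sees only $T$ can generate a new sample with the same distribution $P_z^n$, whatever $z$ is. By the factorization criterion, this happens when the densities have the form
\begin{equation}
p_z^n(x^n)=g_z(T(x^n))\,h(x^n). \label{eq:factor}
\end{equation}
For distributions on $k=d+1$ letters, the vector of letter counts is sufficient and takes $\Theta(n^d)$ values. Each count fluctuates by about $\sqrt n$, which suggests that recording it exactly is wasteful. Hayashi and Tan~\cite{HT} showed that for regular families $n^{d/2+o(1)}$ values suffice when a small error is tolerated, and that no smaller exponent is possible even when a large error is tolerated. The purpose of this paper is to prove their theorem simply.

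\subsection{Related Work}

The proof in~\cite{HT} consists of three direct and three converse arguments. The first code rounds an estimator to Rissanen's grid~\cite{Rissanen}. The other two are analyzed by passing to a quantized Gaussian limit, through the central limit theorem for exponential families and through local asymptotic normality and sufficiency in general. A weak converse is derived from the Clarke--Barron formula. The two strong converses are then proved separately, one by the Pythagorean theorem for relative entropy and one by packing distinguishable distributions.

Yang, Bai, Chiribella and Hayashi~\cite{YBCH} obtained a quantum analogue, again through local asymptotic normality. Bansal, Sharma Poudel and Scott~\cite{BSS} found the same $\frac d2\log n$ growth for the mutual information of a summary that preserves the posterior, with a lower bound based on the Clarke--Barron formula.

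Several ideas used here are due to others. Approximate sufficiency, and the practice of examining finitely many likelihood ratios around a discretized estimator, go back to Le~Cam~\cite{LeCam64,LeCamYang}. The closest precursor of our general code is the work of Hirche and Winter~\cite{HW}, who quantize the posterior on a finite parameter set and decode by conditioning on a cell. Inequality~\eqref{eq:tv} below is a variant of their Lemma~1. Partitions of the natural statistic into cubes appear in~\cite{HT} and in the work of Iri and Kosut~\cite{IK}. In the converse, we bound the reconstruction by the sum of the decoder outputs, as in~\cite[Lemma~6]{HT}. The Cauchy--Schwarz step is the one that evaluates Sibson's information radius of order $\frac12$~\cite{Sibson}. Fidelity bounds are also a familiar route to strong converses in quantum compression; see, e.g.,~\cite{Khanian}.

\subsection{Main Contributions and Techniques}

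The proof becomes shorter in three places.
\begin{enumerate}
\item A single estimate replaces the three converse arguments. With $o(n^{d/2})$ codewords, the average Bhattacharyya coefficient between the source and its reconstruction tends to zero. This forces both errors to their maximal values.
\item For general families, we store a rough estimate together with the rounded likelihood ratios of nearby grid points. Then \eqref{eq:factor} holds approximately by construction, so the shape of the likelihood plays no role. The ratios add only $o(\log n)$ to the code length.
\item For exponential families, we decode a cell by conditioning a nearby member of the family on it. The error is at most the oscillation of an affine function over the cell.
\end{enumerate}
For the remaining direct parts we keep the plug-in code of~\cite{HT}, adding a step that justifies averaging its remainder term. No result of~\cite{HT} is invoked.

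Sections~\ref{sec:setup} and~\ref{sec:main} state the problem, the assumptions and the theorem. Section~\ref{sec:suff} gives the two approximate forms of~\eqref{eq:factor}. The direct parts are proved in Section~\ref{sec:direct} and the converse parts in Section~\ref{sec:converse}. Section~\ref{sec:discuss} records a consequence for the second-order term.

\section{Problem Formulation}\label{sec:setup}

The distributions $P_z$ on $\calX$ have jointly measurable densities $p_z(x)$ with respect to a $\sigma$-finite measure, which we omit from integrals. The parameter has a prior $\mu$ on the Borel set $\calZ$, and $\mu$ is absolutely continuous with respect to Lebesgue measure. We write $\bbE_z$ for expectation under $P_z^n$ and $\|\cdot\|$ for the Euclidean norm. Logarithms are natural.

\subsection{Definitions of Codes}

\begin{definition}
A code of size $M_n$ has a memory $\calY_n$ with $M_n$ elements, a possibly stochastic encoder with output $Y\in\calY_n$, and a decoder that assigns to each $y\in\calY_n$ a distribution $\varphi(y)$ on $\calX^n$. The code is \emph{blind} if the input of the encoder is $X^n$, and \emph{visible} if the input is $z$.
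\end{definition}

In either case the reconstructed distribution is
\begin{equation}
Q_z:=\sum_{y\in\calY_n}\Pr\{Y=y\mid z\}\,\varphi(y). \label{eq:Q}
\end{equation}

\subsection{Error Criteria and Minimum Compression Rates}

The errors under the variational distance and the relative entropy are
\begin{equation}
\eps_n^{(1)}:=\int_\calZ\|Q_z-P_z^n\|_1\,\mu(\rmd z)\in[0,2],\qquad
\eps_n^{(2)}:=\int_\calZ D(Q_z\|P_z^n)\,\mu(\rmd z)\in[0,\infty].
\end{equation}

\begin{definition}
For $i=1,2$ and $\delta\ge0$, the rate $R_\rmb^{(i)}(\delta)$ is the infimum of $\varlimsup_n\frac{\log M_n}{\log n}$ over sequences of blind codes with $\varlimsup_n\eps_n^{(i)}\le\delta$. The rate $R_\rmv^{(i)}(\delta)$ is the same infimum over visible codes.
\end{definition}

These rates are nonincreasing in $\delta$. A visible encoder can draw its own sample from $P_z^n$, so
\begin{equation}
R_\rmv^{(i)}(\delta)\le R_\rmb^{(i)}(\delta). \label{eq:vb}
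\end{equation}

\section{Assumptions and Main Results}\label{sec:main}

As in~\cite{HT}, the Fisher information exists and is nonsingular. That is, for each $z$ the map $w\mapsto p_w(x)$ is differentiable at $z$ for $P_z$-almost every $x$, and $J_z:=\bbE_z[\nabla\log p_z(X_1)\,\nabla\log p_z(X_1)^T]$ is finite and positive definite. Put $\|u\|_z^2:=u^TJ_zu$, and let $\zml$ be the maximum likelihood estimator. The assumptions of~\cite{HT} are the following.
\begin{enumerate}
\item[(i)] \emph{(Boundedness)} $\calZ$ is a bounded set of positive Lebesgue measure.
\item[(ii)] \emph{(Euclidean approximation)} $D(P_z\|P_w)=\frac12\|w-z\|_z^2+o(\|w-z\|^2)$ as $w\to z$, uniformly on compact sets.
\item[(iii)] \emph{(Efficiency)} Some estimators $\hat z_n\in\calZ$ attain the Cram\'er--Rao bound: $n\bbE_z[(\hat z_n-z)(\hat z_n-z)^T]\to J_z^{-1}$ and $n\bbE_zD(P_{\hat z_n}\|P_z)\to\frac d2$.
\item[(iv)] \emph{(Local asymptotic normality)} For fixed $z,u$ and $z_n=z+u/\sqrt n$, the law of $\sqrt nJ_{z_n}^{1/2}(\zml-z_n)$ under $P_{z_n}^n$ tends to the standard Gaussian in variational distance.
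\item[(v)] \emph{(Local asymptotic sufficiency)} Drawing $\zml$ under $P^n_{z_n}$, and then $X^n$ from its conditional law given $\zml$ under $P_z^n$, reproduces $P_{z_n}^n$ up to $o(1)$ in variational distance.
\end{enumerate}

\begin{theorem}[Hayashi and Tan~\cite{HT}]\label{thm}
Under (i), (ii), (iv) and (v),
\begin{equation}
R_\rmv^{(1)}(\delta)=R_\rmb^{(1)}(\delta)=\frac d2,\qquad\forall\,\delta\in[0,2). \label{eq:t1}
\end{equation}
Under (i) and (ii),
\begin{equation}
R_\rmv^{(2)}(\delta)=\frac d2,\qquad\forall\,\delta\in[0,\infty). \label{eq:t2}
\end{equation}
Under (i), (ii) and (iii),
\begin{equation}
R_\rmb^{(2)}(\delta)=\frac d2,\qquad\forall\,\delta\in\Big[\frac d2,\infty\Big). \label{eq:t3}
\end{equation}
For an exponential family satisfying (i),
\begin{equation}
R_\rmb^{(2)}(\delta)=\frac d2,\qquad\forall\,\delta\in[0,\infty). \label{eq:t4}
\end{equation}
\end{theorem}

One convention must be made explicit. In the direct parts of \eqref{eq:t2}--\eqref{eq:t4}, the proof in~\cite{HT} averages its expansions over the parameter and over all values of the estimator, and so treats them as uniform. For these direct parts, and only for them, we do the same. Thus (ii) is taken in the form used in the proof of~\cite[Lemma~1]{HT}: the matrices $J_z$ and $J_z^{-1}$ are bounded on $\calZ$, and
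\begin{equation}
D(P_w\|P_z)\le\tfrac12\|w-z\|_z^2+\omega(\|w-z\|)\,\|w-z\|^2,\qquad\forall\,w,z\in\calZ, \label{eq:u1}
\end{equation}
where $\omega$ is bounded and nondecreasing with $\omega(0+)=0$. Likewise, (iii) gives
\begin{equation}
n\bbE_z\|\hat z_n-z\|_z^2\le d+o(1)\quad\text{uniformly in }z. \label{eq:u2}
\end{equation}
For an exponential family, the convention is that the closure $\overline\calZ$ lies in the interior of the natural parameter space.

Some such reading is unavoidable. Take the exponential distributions with rate $z\in(0,1)$ and a prior with $\int\log\frac1z\,\mu(\rmd z)=\infty$. Given any code, choose $b$ so that every $\varphi(y)$ gives the event $\{x_1\le b\}$ probability at least $\frac12$. Its probability under $P_z^n$ is at most $bz$, so $D(Q_z\|P_z^n)\ge\frac12\log\frac1{bz}-\log2$ by data processing. Hence $\eps_n^{(2)}=\infty$ for every code, although (ii) holds uniformly on compact subsets of $(0,1)$.

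\section{Connection to Sufficient Statistics and Exponential Families}\label{sec:suff}

\subsection{Exact vs.\ Approximate Factorization}

Let $T$ be a deterministic blind encoder with cells $\calA_y:=\{T=y\}$. Encoding followed by decoding maps a distribution $P$ on $\calX^n$, with density $p$, to $\Lambda P:=\sum_yP(\calA_y)\varphi(y)$. We give one bound for each error criterion.

First, fix an integrable $h\ge0$, and let $\varphi(y)$ have density proportional to $h$ on $\calA_y$ and zero elsewhere. (If $\int_{\calA_y}h=0$, choose $\varphi(y)$ arbitrarily.) The linear map $\Lambda$ is a contraction for $\|\cdot\|_1$, and it fixes every measure $\nu$ with density $g(T)h$, where $g\ge0$. Writing $\Lambda P-P=\Lambda(P-\nu)-(P-\nu)$, we obtain
\begin{equation}
\|\Lambda P-P\|_1\le2\int|p-g(T)h|. \label{eq:tv}
\end{equation}

Second, set aside a possibly empty cell $\calA_0$, with $\varphi(0)$ arbitrary, and put $\beta:=P(\calA_0)$. For every other cell of positive probability, suppose that $\varphi(y)$ is a density $p'_y$ conditioned on $\calA_y$, and that $\log(p'_y/p)$ varies by at most $\kappa_y$ over $\calA_y$. Then
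\begin{equation}
D(\Lambda P\|P)\le\sum_{y\ne0}P(\calA_y)\kappa_y+\beta D(\varphi(0)\|P)+\beta. \label{eq:kl}
\end{equation}
Indeed, $\varphi(y)\le\rme^{\kappa_y}P(\cdot|\calA_y)$ for $y\neq0$. By joint convexity, the first two terms therefore bound the relative entropy of $\Lambda P$ with respect to $\sum_{y\ne0}P(\calA_y)P(\cdot|\calA_y)+\beta P$. This mixture is at most $(1+\beta)P$, so replacing it by $P$ costs at most $\log(1+\beta)\le\beta$.

\subsection{Background on Exponential Families}

An exponential family has densities $p_z(x)=\exp(z^TS(x)-\psi(z))$. The natural parameter space $\{\psi<\infty\}$ is convex. On its interior, $\psi$ is smooth, all moments of $S$ are finite and continuous in $z$, the mean of $S$ is $\eta(z):=\nabla\psi(z)$, and $J_z=\nabla^2\psi(z)$ is positive definite everywhere if it is so at one point~\cite{Brown}. The convex hull of $\overline\calZ$ is a compact subset of this interior, so $\nabla^2\psi$ is bounded away from singularity on it. Hence, for a constant $C$ and all $w,z\in\overline\calZ$,
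\begin{equation}
\|w-z\|\le C\|\eta(w)-\eta(z)\|,\qquad D(P_w\|P_z)\le C. \label{eq:exp1}
\end{equation}
The average $\bar S:=\frac1n\sum_iS(X_i)$ satisfies $\bbE_z\|\bar S-\eta(z)\|^4=O(n^{-2})$, by independence and the boundedness of the fourth moments. Therefore, uniformly in $z\in\calZ$,
\begin{equation}
\bbE_z\|\bar S-\eta(z)\|=O(n^{-1/2}),\qquad P_z^n\{\|\bar S-\eta(z)\|>1\}=O(n^{-2}). \label{eq:exp2}
\end{equation}

\subsection{An Example: $k$-nomial Distributions}

The motivating example of~\cite{HT} is the family of all probability vectors $z$ on $k=d+1$ letters. Its natural parameters are unbounded, but \eqref{eq:kl} handles the whole simplex directly. This example is not needed for the proof of Theorem~\ref{thm}.

Let $N_a$ be the count of letter $a$, fix $m\ge1$, and store $(\lfloor m\sqrt{N_a}\rfloor)_{a=1}^k$. This takes $O((m\sqrt n)^d)$ values, because the vector $(m\sqrt{N_a})_a$ lies on a sphere of radius $m\sqrt n$ in $\bbR^k$. Any two count vectors $N,N'$ in one cell have the same zero entries and satisfy $|N_a-N'_a|\le\frac3m\sqrt{N_a}$. Choose one vector $N'$ in each cell, and decode to $P^n_{N'/n}$ conditioned on the cell. Using $|\log(u/v)|\le|u-v|/\sqrt{uv}$, we may take
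\begin{equation}
\kappa_y=\frac6m\sum_{a:N'_a>0}\sqrt{N'_a}\,\Big|\log\frac{N'_a}{nz_a}\Big|\le\frac6m\sum_{a:z_a>0}\frac{|N'_a-nz_a|}{\sqrt{nz_a}}.
\end{equation}
For the observed cell, $\bbE_z|N'_a-nz_a|\le\bbE_z|N_a-nz_a|+3\bbE_z\sqrt{N_a}\le4\sqrt{nz_a}$. Thus $D(Q_z\|P_z^n)\le24k/m$ for every $n$ and $z$.

\section{Proofs of Direct Parts of Theorem~\ref{thm}}\label{sec:direct}

All the codes use the parameters
\begin{equation}
m:=\lceil\log\log n\rceil,\qquad s:=\frac1{m\sqrt n}.
\end{equation}
Tile $\bbR^d$ by half-open cubes of diameter $s$. A bounded set meets $O(s^{-d})=n^{d/2+o(1)}$ of them. Form a grid $\calZ_n$ by choosing one point of $\calZ$ in each cube that meets $\calZ$. For $u\in\bbR^d$, let $[u]$ be the nearest grid point, with ties broken in a fixed order. For $z\in\calZ$ we have
\begin{equation}
\|[z]-z\|\le s,\qquad\|[u]-z\|\le2\|u-z\|+s. \label{eq:grid}
\end{equation}

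\subsection{Direct Parts Based on the Plug-In Decoder}

\begin{lemma}\label{lem:plug}
Under (i) and (ii), $R_\rmv^{(2)}(0)\le\frac d2$. If (iii) also holds, then $R_\rmb^{(2)}(\frac d2)\le\frac d2$.
\end{lemma}

By monotonicity in $\delta$, this gives the direct parts of \eqref{eq:t2} and \eqref{eq:t3}.

\begin{proof}
We store a grid point $V$ and decode to $P_V^n$. By convexity, $D(Q_z\|P_z^n)\le n\bbE_zD(P_V\|P_z)$. The visible encoder takes $V=[z]$, and by \eqref{eq:u1} its error is $O(ns^2)=O(m^{-2})$.

The blind encoder uses $\hat z_n$, with a safeguard against gross errors given by the median trick~\cite{NY}. Apply the estimator to three disjoint blocks of $\lfloor n/3\rfloor$ samples, and let $\tilde z$ be the coordinatewise median of the results. Put $V=[\hat z_n]$ if $\|\hat z_n-\tilde z\|\le2/m$, and $V=[\tilde z]$ otherwise. By \eqref{eq:u2}, each of the four estimates has mean square error $O(1/n)$. We split $n\bbE_zD(P_V\|P_z)$ over three events, using Chebyshev's inequality, \eqref{eq:u1} and \eqref{eq:grid}.
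\begin{itemize}
\item If $\|\tilde z-z\|>m^{-2}$, then two of the three independent estimates err by more than $m^{-2}/\sqrt d$. This has probability $O(m^8/n^2)$ and $D(P_V\|P_z)$ is bounded, so the contribution is $O(m^8/n)$.
\item If $\|\tilde z-z\|\le m^{-2}$ and $\|\hat z_n-\tilde z\|>2/m$, then $\|\hat z_n-z\|>1/m$. This has probability $O(m^2/n)$ and $D(P_V\|P_z)=O(m^{-4})$, so the contribution is $O(m^{-2})$.
\item Otherwise $\|V-\hat z_n\|\le s$ and $\|V-z\|\le4/m$. By \eqref{eq:u2} and Minkowski's inequality, the contribution is at most $\frac12\big(\sqrt{d+o(1)}+O(1/m)\big)^2+O(\omega(4/m))$.
\end{itemize}
The sum is at most $\frac d2+o(1)$, uniformly in $z$.
\end{proof}

\subsection{Direct Part for Exponential Families}

\begin{lemma}\label{lem:exp}
For an exponential family satisfying (i), $R_\rmb^{(2)}(0)\le\frac d2$.
\end{lemma}

This gives the direct part of \eqref{eq:t4}.

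\begin{proof}
The encoder stores the cube $y$ that contains $\bar S$ if this cube is within distance $1$ of the bounded set $\eta(\calZ)$, and stores $0$ otherwise. The size is at most $n^{d/2+o(1)}$. For each cube $y$, choose $w_y\in\overline\calZ$ to minimize the distance from $\eta(w_y)$ to $y$. Decode $y$ to $P^n_{w_y}(\cdot\,|\,\bar S\in y)$, and decode $0$ to $P_{w_0}^n$ for a fixed $w_0\in\calZ$. Null cells can be ignored, since all members of the family have the same null sets.

Fix $z\in\calZ$. If $\bar S\in y$, the choice of $w_y$ gives $\|\eta(w_y)-\bar S\|\le\|\eta(z)-\bar S\|+s$. By \eqref{eq:exp1},
\begin{equation}
\|w_y-z\|\le C\big(2\|\bar S-\eta(z)\|+s\big).
\end{equation}
Now $\log(p^n_{w_y}/p_z^n)$ equals $n(w_y-z)^T\bar S$ plus a constant, so it varies by at most $\kappa_y=ns\|w_y-z\|$ over the cell. The symbol $0$ is stored only if $\|\bar S-\eta(z)\|>1$. Hence \eqref{eq:kl}--\eqref{eq:exp2} give, uniformly in $z$,
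\[
D(Q_z\|P_z^n)\le Cns\big(2\bbE_z\|\bar S-\eta(z)\|+s\big)+(Cn+1)\,O(n^{-2})=O\Big(\frac1m+\frac1n\Big).\qedhere
\]
\end{proof}

\subsection{Direct Part for the General Case}

\begin{lemma}\label{lem:gen}
Assume (i) and (ii). Suppose there is an estimator $\hat z$ such that, for each $z$, the sequence $\sqrt n\|\hat z-z\|$ is bounded in probability under $P_z^n$. Then $R_\rmb^{(1)}(0)\le\frac d2$.
\end{lemma}

By (iv) with $u=0$, the estimator $\zml$ qualifies. In view of \eqref{eq:vb}, the lemma gives both direct parts of \eqref{eq:t1}. Its proof uses (ii) only at each fixed $z$.

\begin{proof}
Let $V:=[\hat z]$, and let $\calN(V)$ be the set of grid points within distance $m/\sqrt n$ of $V$. Choose an integer $K=O(m^{2d})$ that bounds the number of grid points in every ball of radius $2m/\sqrt n$, and put $L:=mK$. Define the following functions of $x^n$, with $0/0:=0$:
\begin{equation}
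h:=\max_{u\in\calN(V)}p_u^n,\qquad
T:=\Big(V,\ \big(\lfloor Lp_u^n/h\rfloor\big)_{u\in\calN(V)}\Big).
\end{equation}
The encoder stores $T$, and the decoder normalizes $h$ on the stored cell, as in \eqref{eq:tv}. The size is at most $|\calZ_n|(L+1)^K\le n^{d/2+o(1)}$, because $K\log(L+1)=o(\log n)$.

Fix $z$, put $w:=[z]$, and let $\calE$ be the event $\{w\in\calN(V)\}$. Let $g(T):=\frac1L\lfloor Lp_w^n/h\rfloor$ on $\calE$ and $g(T):=0$ elsewhere. This is indeed a function of $T$. On $\calE$ we have $|p_w^n-g(T)h|\le h/L$. Moreover, on $\calE$ the function $h$ is at most the sum of $p_u^n$ over the grid points $u$ within $2m/\sqrt n$ of $w$, so $\int_\calE h\le K$. By \eqref{eq:tv},
\begin{equation}
\frac12\|Q_z-P_z^n\|_1\le\int|p_z^n-g(T)h|\le P_z^n(\calE^c)+\|P_z^n-P_w^n\|_1+\frac1m. \label{eq:gen}
\end{equation}
By \eqref{eq:grid}, the event $\calE^c$ implies $2\sqrt n\|\hat z-z\|>m-2$, so its probability tends to zero. By Pinsker's inequality and (ii), $\|P_z^n-P_w^n\|_1^2\le2nD(P_z\|P_w)=O(m^{-2})$. Thus $\|Q_z-P_z^n\|_1\to0$ for each $z$, and $\eps_n^{(1)}\to0$ by bounded convergence.
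\end{proof}

\section{Proof of Converse Parts of Theorem~\ref{thm}}\label{sec:converse}

Let $B(P,Q):=\int\sqrt{\rmd P\,\rmd Q}\in[0,1]$ be the Bhattacharyya coefficient. It satisfies $B(P^n,Q^n)=B(P,Q)^n$. Since $\sqrt{pq}\ge\min\{p,q\}$, we have $B(P,Q)\ge1-\frac12\|P-Q\|_1$. Jensen's inequality gives $B(P,Q)\ge\rme^{-D(Q\|P)/2}$, as in~\cite{BH}. Averaging over $z$, with one more use of Jensen's inequality, yields
\begin{equation}
F_n:=\int_\calZ B(P_z^n,Q_z)\,\mu(\rmd z)\ge\max\Big\{1-\tfrac12\eps_n^{(1)},\ \exp\big(-\tfrac12\eps_n^{(2)}\big)\Big\}. \label{eq:F}
\end{equation}

\begin{lemma}\label{lem:conv}
For blind or visible codes, $F_n\to0$ along any subsequence on which $M_n=o(n^{d/2})$.
\end{lemma}

By \eqref{eq:F}, on such a subsequence $\eps_n^{(1)}\to2$ and $\eps_n^{(2)}\to\infty$. The lemma therefore gives all the converse parts. It needs only the existence and nonsingularity of $J_z$.

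\begin{proof}
Consider first a Borel set $\calS\subset\calZ$ and an integer $j$ such that the density of $\mu$ is at most $j$ on $\calS$ and
\begin{equation}
B(P_z,P_w)\le\rme^{-\|z-w\|^2/j},\qquad\forall\,z,w\in\calS. \label{eq:sep}
\end{equation}
Let $r$ be the density of the absolutely continuous part of $\sum_y\varphi(y)$, so that $\int r\le M_n$. By \eqref{eq:Q}, $Q_z\le\sum_y\varphi(y)$, and hence $B(P_z^n,Q_z)\le\int\sqrt{rp_z^n}$. The Cauchy--Schwarz inequality gives
\begin{align}
\Big(\int_\calS B(P_z^n,Q_z)\,\mu(\rmd z)\Big)^2
&\le\Big(\int\sqrt r\int_\calS\sqrt{p_z^n}\,\mu(\rmd z)\Big)^2
\le M_n\int\Big(\int_\calS\sqrt{p_z^n}\,\mu(\rmd z)\Big)^2\nonumber\\
&=M_n\int_\calS\int_\calS B(P_z,P_w)^n\,\mu(\rmd w)\,\mu(\rmd z)
\le M_n\,j\Big(\frac{\pi j}{n}\Big)^{d/2}, \label{eq:cs}
\end{align}
where the last step uses \eqref{eq:sep} and the Gaussian integral in $w$. So $\calS$ contributes $o(1)$ to $F_n$.

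It remains to cover $\calZ$ by countably many such sets. Finitely many of them then carry all but an arbitrarily small part of $\mu$, and the lemma follows because $B\le1$. We have $1-B(P_z,P_w)=\frac12\int(\sqrt{p_w}-\sqrt{p_z})^2$. Along any sequence $w\to z$ for which $(w-z)/\|w-z\|$ converges to a unit vector $e$, Fatou's lemma gives
\begin{equation}
\varliminf\frac{1-B(P_z,P_w)}{\|w-z\|^2}\ge\frac18\,e^TJ_ze>0.
\end{equation}
By compactness of the unit sphere, each $z\in\calZ$ therefore belongs to one of the sets
\begin{equation}
\calS_j:=\big\{z\in\calZ:\ B(P_z,P_w)\le1-\|z-w\|^2/j\ \text{ for all }w\in\calZ\text{ with }\|w-z\|<1/j\big\}.
\end{equation}
These sets increase with $j$. They are closed in $\calZ$, because $z\mapsto P_z$ is continuous in variational distance by Scheff\'e's lemma. Intersect $\calS_j$ with the set where the density of $\mu$ is at most $j$, and cut the result into countably many Borel pieces of diameter less than $1/j$. Each piece satisfies \eqref{eq:sep}, and as $j$ varies the pieces cover $\calZ$.
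\end{proof}

Together with Lemmas~\ref{lem:plug}--\ref{lem:gen}, this proves Theorem~\ref{thm}.

\section{Discussion and Future Research Directions}\label{sec:discuss}

The proof shows that \eqref{eq:t1} holds without (v), and with (iv) weakened to the existence of a $\sqrt n$-consistent estimator. This is useful for discrete alphabets, where an estimator has a discrete law and cannot approach a Gaussian in variational distance. We close with two questions raised in~\cite{HT}.
\begin{enumerate}
\item \emph{The second-order term.} Let $\delta$ be any value allowed in Theorem~\ref{thm} other than the left endpoint of its interval. Holding $m$ fixed and large in Section~\ref{sec:direct} gives codes of size $O(n^{d/2})$ with asymptotic error at most $\delta$. Lemma~\ref{lem:conv} shows that every sequence of codes with this error has $\varliminf_nM_n/n^{d/2}>0$. The optimal code length is therefore $\frac d2\log n+O(1)$. We do not determine how the constant depends on $\delta$.
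\item \emph{Vanishing relative entropy beyond exponential families.} We have not extended \eqref{eq:t3} to $\delta<\frac d2$. The code of Lemma~\ref{lem:gen} is a natural candidate, but its analysis would require control of the tails of the likelihood ratios, which \eqref{eq:gen} does not provide.
\end{enumerate}

\end{document}
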